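\documentclass[runningheads,envcountsame,a4paper]{llncs}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bs}{\mathbf{s}}

\title{A Short Proof for Cassaigne Sequences of Complexity $2n+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Cassaigne, Labb\'e and Leroy showed that a continued fraction algorithm with
two substitutions turns every rationally independent vector of three letter
frequencies into a uniformly recurrent tree word of complexity $2n+1$. We give
a short and self-contained proof, which uses neither synchronization nor a
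classification of bispecial factors. The complexity is bounded from above by
following four words along the algorithm, and from below by a rank argument.
One explicit norm yields both the letter frequencies and the equivalence
between primitivity and rational independence.
\end{abstract}

\section{Introduction}

A ternary word whose letter frequencies are rationally independent has at least
$2n+1$ factors of length $n$~\cite{Tijdeman}. Cassaigne, Labb\'e and
Leroy~\cite{CLL17} attain this bound, for every such frequency vector, with
infinite products of two substitutions directed by a continued fraction
algorithm. They prove that the directive sequence is primitive exactly when the
frequencies are rationally independent \cite[Lemma~1]{CLL17}, and that every
primitive directive sequence gives a uniformly recurrent tree word of
complexity $2n+1$ \cite[Proposition~6]{CLL17}.

Their proof of the second result regroups the two substitutions into six,
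synchronizes the bispecial factors under each of them, and tracks the extension
sets of all descendants of the empty word. Their proof of the first one cuts
the directive sequence into blocks of four types and examines pairs of
consecutive blocks. The claim on frequencies is proved in the extended
article~\cite{CLL22}, by means of a semi-norm on matrices and a convergence
criterion. The same words were later placed within the $S$-adic description of
ternary tree words~\cite{GLL}.

In this note we prove all these statements (Theorem~\ref{thm:main}) from the
two substitutions directly. The main observation is that the inequality
$p(m)\leq 2m+1$ is needed only for infinitely many $m$, and that for suitable
$m$ it can be read off the images of the three letters, once their common
prefixes and suffixes are known (Lemmas~\ref{lem:words} and~\ref{lem:upper}).
A lower bound on $p(k+1)-p(k)$ then forces both the exact complexity and the
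tree property. For the arithmetic part, we exhibit a norm that does not
increase at any single step of the algorithm (Lemma~\ref{lem:norm}). The only
outside fact that we use is the dimension of the cycle space of a connected
graph.

Several ideas come from earlier work. The rank argument of
Lemma~\ref{lem:lower}, with the tree property as its equality case, is adapted
from the algebraic approach of Andrieu and Cassaigne to Tijdeman's theorem
\cite[Chapter~3]{Andrieu}; here unimodularity takes the place of their
hypothesis on frequencies. Following an integer relation along the algorithm is
the strategy of~\cite{CLL17}, and our norm is built from the quantity used
there. The boundedness that it implies is known for the conjugate Selmer
algorithm \cite[Section~5.2]{BST}. The words of Lemma~\ref{lem:words} play the
role that central words play for Sturmian words \cite[Chapter~2]{Lothaire}.

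\section{The Algorithm and Its Words}

\subsection{The Substitutions and the Matrices}

Let $\A=\{1,2,3\}$ and $\C=\{c_1,c_2\}$, where
\[
c_1: 1\mapsto 1,\ 2\mapsto 13,\ 3\mapsto 2
\qquad\text{and}\qquad
c_2: 1\mapsto 2,\ 2\mapsto 13,\ 3\mapsto 3 .
\]
The incidence matrices $C_1$ and $C_2$ have determinant $-1$. They act on a
column vector $\by=(y_1,y_2,y_3)$ and on a row vector $\ell=(a,b,c)$ by
\begin{equation}\label{eq:action}
\begin{aligned}
C_1\by&=(y_1+y_2,\,y_3,\,y_2), &\qquad \ell C_1&=(a,\,a+c,\,b),\\
C_2\by&=(y_2,\,y_1,\,y_2+y_3), &\qquad \ell C_2&=(b,\,a+c,\,c).
\end{aligned}
\end{equation}
Exchanging the first and last coordinates exchanges $C_1$ and $C_2$.

A \emph{directive sequence} is a sequence $\bs=(\tau_n)_{n\in\N}$ with
$\tau_n=c_{i_n}\in\C$. We put $\sigma_n=\tau_0\cdots\tau_{n-1}$ and
$M_n=C_{i_0}\cdots C_{i_{n-1}}\in GL(3,\Z)$, so that the entry $(j,a)$ of $M_n$
is the number $|\sigma_n(a)|_j$ of letters $j$ in $\sigma_n(a)$. We call $\bs$
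\emph{admissible} if both substitutions occur in it infinitely often. It is
\emph{primitive} if for each $r$ the product $C_{i_r}\cdots C_{i_{n-1}}$ is
positive for some $n>r$. This product is then positive for all larger $n$,
because $C_1$ and $C_2$ have no zero column. A primitive sequence is
admissible, since $c_1(1)=1$ and $c_2(3)=3$.

Let $\Delta$ be the set of nonnegative vectors of $\R^3$ whose entries sum to
$1$. We call $\bs$ an \emph{expansion} of $\bx\in\Delta$ if
$\bx^{(n)}=M_n^{-1}\bx$ is nonnegative for all $n$. Cassaigne's algorithm
\[
F_C(\by)=
\begin{cases}
C_1^{-1}\by=(y_1-y_3,\,y_3,\,y_2) & \text{if } y_1\geq y_3,\\
C_2^{-1}\by=(y_2,\,y_1,\,y_3-y_1) & \text{if } y_1<y_3
\end{cases}
\]
provides an expansion of each $\bx\in\Delta$, with $\bx^{(n)}=F_C^n(\bx)$.
Conversely, each directive sequence is an expansion of some $\bx$, as the
nonempty compact sets $\Delta\cap M_n\R^3_{\geq0}$ are nested.

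\subsection{Common Prefixes and Suffixes}

Write $X_n$, $Y_n$, $Z_n$ for $\sigma_n(1)$, $\sigma_n(2)$, $\sigma_n(3)$. We
define four more words $P_n$, $Q_n$, $S_n$, $T_n$, all empty for $n=0$. With
the index $n$ omitted, the seven words at step $n+1$ are as follows.
\[
\begin{array}{c|ccc|cc|cc}
 & X_{n+1} & Y_{n+1} & Z_{n+1} & P_{n+1} & Q_{n+1} & S_{n+1} & T_{n+1}\\
\hline
\tau_n=c_1\ & X & XZ & Y & Q & XP & S & T\\
\tau_n=c_2\ & Y & XZ & Z & P & Q & T & SZ
\end{array}
\]
We write $u\preceq v$ when $u$ is a prefix of $v$.

\begin{lemma}\label{lem:words}
The following hold at every step $n$.
\begin{enumerate}
\item[(a)] $P\preceq Q$, \ $Q\preceq XP$, \ $Q\preceq YP$ and $P\preceq ZP$.
\item[(b)] $S$ is a suffix of $T$ and of $SX$, and $T$ is a suffix of $SY$ and
of $SZ$.
\item[(c)] $|X|+|Y|+|Z|=|P|+|Q|+|S|+|T|+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three are clear for $n=0$. Assume them at step $n$. If $\tau_n=c_1$, the
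four relations (a) at step $n+1$ are
\[
Q\preceq XP,\qquad XP\preceq XQ,\qquad XP\preceq XZP\preceq XZQ,\qquad
Q\preceq YP\preceq YQ .
\]
If $\tau_n=c_2$, they are
\[
P\preceq Q,\qquad Q\preceq YP,\qquad Q\preceq XP\preceq XZP,\qquad
P\preceq ZP .
\]
Each follows from (a) at step $n$. Item (b) is the mirror image of (a): the
table is unchanged if we reverse all words and exchange $(c_1,X,P,Q)$ with
$(c_2,Z,S,T)$. Finally, both sides of (c) increase by $|X|$ if $\tau_n=c_1$,
and by $|Z|$ if $\tau_n=c_2$. \qed
\end{proof}

By (a), we have $P_n\preceq\sigma_n(v)P_n$ whenever $v$ is a letter. Induction
on $|v|$ and the same argument with (b) give, for all $v\in\A^*$,
\begin{equation}\label{eq:context}
\sigma_n(v)P_n \text{ begins with } P_n
\qquad\text{and}\qquad
S_n\sigma_n(v) \text{ ends with } S_n .
\end{equation}

\subsection{$\C$-adic Words}

\begin{lemma}\label{lem:limit}
If $\bs$ is admissible, then $|P_n|$ and $\mu_n=\min_{a\in\A}|\sigma_n(a)|$ tend
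to infinity, and $\sigma_n(a_n)$ converges to the infinite word $\bw=\lim P_n$
for every sequence of letters $(a_n)$.
\end{lemma}

\begin{proof}
We have $P_n\preceq P_{n+1}$. Two steps $c_1$, separated by any number of steps
$c_2$, replace $P$ by the longer word $XP$. Hence $(P_n)$ converges to an
infinite word. The sequence $(\mu_n)$ is nondecreasing. If it were eventually
equal to $\mu$, then $|Y_n|\geq2\mu$ for large $n$. Each of $X$ and $Z$ is at
every step either kept or replaced by $Y$, and is replaced infinitely often, so
we would get $\mu_n\geq2\mu$ for large $n$, which is absurd. The last claim
follows since, by~\eqref{eq:context}, one of $\sigma_n(a_n)$ and $P_n$ is a
prefix of the other. \qed
\end{proof}

We call $\bw$ the \emph{$\C$-adic word} of $\bs$. When $\bs$ is the expansion of
$\bx$ given by $F_C$, this is the word $W(\bx)$ of~\cite{CLL17}. If $\bw^{(n)}$
is the $\C$-adic word of $(\tau_k)_{k\geq n}$, then $\bw=\sigma_n(\bw^{(n)})$.
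Thus $\bw$ is a concatenation of words $X_n$, $Y_n$, $Z_n$, which we call its
\emph{$n$-blocks}.

Let $p(k)$ be the number of factors of length $k$ of $\bw$. The \emph{extension
graph} $E(u)$ of a factor $u$ is the bipartite graph with one edge, joining a
left vertex $a$ to a right vertex $b$, for each pair of letters such that $aub$
is a factor; it has no other vertices. The word $\bw$ is a \emph{tree word} (or
is \emph{dendric}) if all these graphs are trees. We can now state the result
of Cassaigne, Labb\'e and Leroy.

\begin{theorem}\label{thm:main}
Let $\bs$ be an expansion of $\bx\in\Delta$. Then the three properties below
are equivalent:
\begin{enumerate}
\item[(i)] $x_1$, $x_2$, $x_3$ are linearly independent over $\Q$;
\item[(ii)] $\bs$ is primitive;
\item[(iii)] $\bs\notin\C^*\{c_1^2,c_2^2\}^\omega$.
\end{enumerate}
If $\bs$ is admissible, its $\C$-adic word has letter frequencies $\bx$. If $\bs$
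is primitive, this word is a uniformly recurrent tree word, and $p(n)=2n+1$ for
all $n$.
\end{theorem}

In particular, $W(\bx)$ has frequencies $\bx$ and complexity $2n+1$ for every
rationally independent $\bx\in\Delta$. The three assertions of the theorem are
Propositions~\ref{prop:indep}, \ref{prop:freq} and~\ref{prop:tree} below.

\subsection{A Nonincreasing Norm}

For a real row vector $\ell=(a,b,c)$, let
\[
\Phi(\ell)=|a|+|c|+|a-c|+2\bigl(|a-b|+|b-c|+|a-b+c|\bigr).
\]
Note that $\Phi(\ell)\geq\max(|a|,|b|,|c|)$. To explain the formula, let
$D(\ell)$ be the largest entry of $\ell$ minus the smallest, which is the
quantity followed in~\cite{CLL17}. Then
$\Phi(\ell)=2(D(\ell)+D(\ell C_1)+D(\ell C_2))$.

\begin{lemma}\label{lem:norm}
Let $i\in\{1,2\}$, and suppose that the entries of $\ell=(a,b,c)$ are neither all
positive nor all negative. Then $\Phi(\ell C_i)\leq\Phi(\ell)$. If equality holds
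and $\ell$ has both a positive and a negative entry, then $\ell$ and $\ell C_i$
have the same median, namely $a$ if $i=1$ and $c$ if $i=2$.
\end{lemma}

\begin{proof}
As $\Phi$ is symmetric in $a$ and $c$, we may take $i=1$. We have
$\Phi(\ell C_1)=|a|+|b|+|a-b|+2(|c|+|a-b+c|+|b-c|)$, whence
\[
\Phi(\ell)-\Phi(\ell C_1)=|a-b|+|a-c|-|b|-|c| .
\]
If $bc>0$, then $ab\leq0$ and this difference is $2|a|$. If $bc\leq0$, it is
$|a-b|+|a-c|-|b-c|$, which is nonnegative and vanishes only when $a$ lies
between $b$ and $c$. This proves the inequality. If equality holds and $\ell$
has entries of both signs, the first case is excluded. So either
$b\leq a\leq c$ with $c>0$, or $c\leq a\leq b$ with $c<0$. In both situations
$a$ also lies between $b$ and $a+c$. \qed
\end{proof}

Suppose that $\bs$ is an expansion of $\bx$ and that $\ell\bx=0$. The vector
$\ell M_n$ is orthogonal to the nonzero nonnegative vector $\bx^{(n)}$, so
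Lemma~\ref{lem:norm} applies to it. Therefore
\begin{equation}\label{eq:bounded}
\Phi(\ell M_n)\text{ is nonincreasing, and the vectors }\ell M_n
\text{ are bounded.}
\end{equation}

\subsection{Letter Frequencies and Rational Independence}

\begin{proposition}\label{prop:freq}
Let $\bs$ be an admissible expansion of $\bx\in\Delta$ and let $a,j\in\A$. Then
$|\sigma_n(a)|_j/|\sigma_n(a)|$ tends to $x_j$, and the letter $j$ has frequency
$x_j$ in $\bw$.
\end{proposition}

\begin{proof}
Apply~\eqref{eq:bounded} to $\ell=e_j-x_j(1,1,1)$, where $e_j$ is the $j$-th unit
vector. We get a constant $K$ such that
$\bigl||\sigma_n(a)|_j-x_j|\sigma_n(a)|\bigr|\leq K$ for all $n$ and $a$. This
gives the first claim, as $\mu_n\to\infty$. A prefix $u$ of $\bw$ consists of at
most $|u|/\mu_n$ complete $n$-blocks followed by part of one more, so
\[
\bigl||u|_j-x_j|u|\bigr|\leq K|u|/\mu_n+\max_{a\in\A}|\sigma_n(a)| .
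\]
Divide by $|u|$, and let first $|u|$ and then $n$ tend to infinity. \qed
\end{proof}

\begin{proposition}\label{prop:indep}
Properties (i), (ii) and (iii) of Theorem~\ref{thm:main} are equivalent.
\end{proposition}

\begin{proof}
We use the following consequences of~\eqref{eq:action}:
\begin{equation}\label{eq:two}
\begin{aligned}
C_1^2\by&=(y_1+y_2+y_3,\,y_2,\,y_3), &\quad
C_1C_2\by&=(y_1+y_2,\,y_2+y_3,\,y_1),\\
C_2^2\by&=(y_1,\,y_2,\,y_1+y_2+y_3), &\quad
C_2C_1\by&=(y_3,\,y_1+y_2,\,y_2+y_3).
\end{aligned}
\end{equation}

(i)$\Rightarrow$(ii). Each $\bx^{(r)}$ has rationally independent entries, hence
is positive. Iterating $C_1^{-2}$ or $C_2^{-2}$ on a positive vector eventually
produces a negative entry, so $\bs$ is admissible. Now $(\tau_n)_{n\geq r}$ is an
admissible expansion of a positive vector of $\Delta$. By
Proposition~\ref{prop:freq}, every letter occurs in every word
$\tau_r\cdots\tau_{n-1}(a)$ once $n$ is large.

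(ii)$\Rightarrow$(iii). Any product of matrices $C_1^2$ and $C_2^2$ has middle row
$(0,1,0)$, so is not positive.

(iii)$\Rightarrow$(i). Observe that (iii) prevents $\bs$ from being eventually
constant. We first show that all $\bx^{(n)}$ are positive. For nonnegative
$\by$, the first and last entries of $C_i\by$ are at least $y_2$. So if
$\bx^{(n)}$ has a zero entry, then $\bx^{(r)}$ has a zero middle entry for $r=n$
or $r=n+1$. By~\eqref{eq:two}, the same is then true of all $\bx^{(r+2k)}$. By
(iii), there is $q=r+2k$ with $\tau_q\neq\tau_{q+1}$, and by symmetry we may
assume $(\tau_q,\tau_{q+1})=(c_1,c_2)$. Then~\eqref{eq:two} gives
$\bx^{(q+2)}=(t,0,0)$ with $t>0$. This vector is fixed by $C_1^{-1}$, while its
image under $C_2^{-1}$ has a negative entry. So $\bs$ is eventually constant, a
contradiction.

Suppose now that $\ell\bx=0$ for a nonzero integer vector $\ell$. Each
$\ell_n=\ell M_n$ is nonzero and orthogonal to a positive vector, so it has
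entries of both signs. By~\eqref{eq:bounded}, the nonnegative integers
$\Phi(\ell_n)$ are constant from some index $r$ on. By Lemma~\ref{lem:norm}, the
vectors $\ell_n$ with $n\geq r$ have a common median $h$. Moreover $h$ is the
first entry of both $\ell_n$ and $\ell_{n+1}$ when $\tau_n=c_1$, and the last
entry of both when $\tau_n=c_2$. By~\eqref{eq:action}, each step thus adds $h$
to the sum of the entries. Since $(\ell_n)$ is bounded, $h=0$. Take $n\geq r$
with $\tau_n\neq\tau_{n+1}$. Then the first and last entries of $\ell_{n+1}$ both
vanish, so it cannot have entries of both signs, a contradiction. \qed
\end{proof}

\section{Factor Complexity and Extension Graphs}

In this section $\bs$ is primitive and $\bw$ is its $\C$-adic word. Only
Lemmas~\ref{lem:words} and~\ref{lem:limit} are needed from what precedes.

Any factor $u$ of $\bw$ occurs in some $\sigma_r(1)$. By primitivity, it occurs
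in all three words $\sigma_n(a)$ for some $n>r$, hence in every $n$-block. So
$\bw$ is uniformly recurrent, and in particular every factor extends on both
sides. Primitivity also shows that each $\bw^{(n)}$ contains all three letters.

\begin{lemma}[Upper bound]\label{lem:upper}
For every $n$, the integer $m=|S_n|+|P_n|+1$ satisfies $p(m)\leq 2m+1$.
\end{lemma}

\begin{proof}
We omit the index $n$. By~\eqref{eq:context}, in the word $S\bw$ every $n$-block
of $\bw$ is preceded by $S$ and followed by $P$. Given an occurrence in $\bw$ of a
factor of length $m$, consider the block that contains its $(|S|+1)$-th letter.
We see that the factor occurs in one of the words
\[
SXP,\qquad SYP,\qquad SZP .
\]
These words have respectively $|X|$, $|Y|$ and $|Z|$ positions for a factor of
length $m$. By Lemma~\ref{lem:words}, $SQ$ is a prefix of both $SXP$ and $SYP$,
so the first $|Q|-|P|$ positions of $SXP$ give factors of $SYP$. Likewise $TP$ is
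a suffix of both $SZP$ and $SYP$, so the last $|T|-|S|$ positions of $SZP$ give
factors of $SYP$. With Lemma~\ref{lem:words}(c), we obtain
\[
p(m)\leq|X|+|Y|+|Z|-(|Q|-|P|)-(|T|-|S|)=2|P|+2|S|+3=2m+1 .
\]
\qed
\end{proof}

For instance, if $\sigma_4=c_1c_2c_1c_2$, then $(X,Y,Z)=(132,1312,12)$ and
$(P,Q,S,T)=(1,13,2,12)$, so $m=3$. The three words are $21321$, $213121$ and
$2121$. They offer $3+4+2$ positions, and the repetitions of $SQ=213$ and
$TP=121$ leave seven factors.

Let $\kappa(k)$ be the total number of connected components of the graphs $E(u)$,
where $u$ runs over the factors of length $k$. Clearly $\kappa(k)\geq p(k)$.

\begin{lemma}[Lower bound]\label{lem:lower}
For every $k\geq0$, we have $p(k+1)\geq\kappa(k)+2$.
\end{lemma}

\begin{proof}
We split the vertices of the Rauzy graph of order $k$. Let $G$ be the directed
multigraph whose vertices are the $\kappa(k)$ components just considered and
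whose edges are the $p(k+1)$ factors of length $k+1$. The edge $ub=au'$, where
$a,b\in\A$, goes from the component of the right vertex $b$ in $E(u)$ to the
component of the left vertex $a$ in $E(u')$.

If $aub$ is a factor of length $k+2$, then $a$ and $b$ are adjacent in $E(u)$, so
the edge $au$ ends where the edge $ub$ starts. The successive factors of length
$k+1$ of $\bw$ therefore form an infinite walk in $G$. This walk visits every
vertex, because every component contains an edge coming from some factor $aub$.
Hence $G$ is connected, and its cycle space over $\Q$ has dimension
$p(k+1)-\kappa(k)+1$.

Consider the linear map from this space to $\Q^3$ induced by sending each edge
to $e_j$, where $j$ is its first letter. Choose $n$ with $|P_n|\geq k+1$.
By~\eqref{eq:context}, an occurrence of $P_n$ starts at the beginning of every
$n$-block, so the walk takes the same edge at all these positions. Each block
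$\sigma_n(a)$ thus determines a closed walk, whose image is the $a$-th column of
$M_n$. All three letters occur in $\bw^{(n)}$ and $M_n$ is invertible, so the map
is onto. Hence $p(k+1)-\kappa(k)+1\geq3$. \qed
\end{proof}

\begin{proposition}\label{prop:tree}
The $\C$-adic word of a primitive directive sequence is a uniformly recurrent
tree word of complexity $p(n)=2n+1$.
\end{proposition}

\begin{proof}
Uniform recurrence was shown above. We have $p(0)=1$ and, by
Lemma~\ref{lem:lower},
\[
p(k+1)\geq\kappa(k)+2\geq p(k)+2\qquad\text{for all }k .
\]
A single strict inequality here would give $p(m)>2m+1$ for all large $m$. This is
excluded by Lemma~\ref{lem:upper}, since $|P_n|\to\infty$. So $p(k)=2k+1$ and
$\kappa(k)=p(k)$ for all $k$; the latter equality means that every extension
graph is connected.

Together, the extension graphs of the factors of length $k$ have $2p(k+1)$
vertices and $p(k+2)$ edges, and $2p(k+1)-p(k+2)=2k+1$ is the number of these
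graphs. In a connected graph, the number of vertices exceeds the number of edges
by at most one, with equality only for trees. Hence they are all trees. \qed
\end{proof}

\end{document}
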